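\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Admissible vectors for the mock metaplectic representation]{An elementary construction of admissible vectors for the mock metaplectic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Mari and De Vito on the existence and the form of the admissible vectors of the mock metaplectic representation of $G=\R^n\rtimes H$. The vectors are built from one scalar function whose integral along almost every $H$-orbit is one. If $G$ is unimodular, we normalize by the inverse square root of a finite matrix. If it is not, we move countably many functions to disjoint supports and add them up. Neither construction needs von Neumann algebras, induced representations or a measure on the orbit space.
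\end{abstract}

\maketitle

\section{Introduction}
Continuous wavelet and shearlet transforms come from unitary representations of semidirect products. Given a unitary representation $U$ of a locally compact group $G$, the basic problem is to find the vectors $\eta$ for which
\begin{equation}\label{RF}
\|f\|^2=\int_G|\scal{f}{U_g\eta}|^2\,dg
\end{equation}
for all $f$ in the representation space. Such vectors are called \emph{admissible}, and $U$ is called \emph{reproducing} if it has one.

De Mari and De Vito \cite{DD} studied this problem for a representation of $G=\R^n\rtimes H$ on $L^2(\R^d)$ attached to an $H$-equivariant map $\Phi:\R^d\to\R^n$, which they named mock metaplectic. Their main result, Theorems~8 and~9 of \cite{DD}, assumes that $\Phi$ is almost everywhere a submersion, that the orbits in its image are locally closed and that almost all stabilizers are compact. If $G$ is non-unimodular, then $U$ is reproducing. If $G$ is unimodular, then $U$ is reproducing exactly when the cardinality of the fibers of $\Phi$ is integrable over the orbit space and a multiplicity bound holds. In both cases the admissible vectors are described by orthogonality relations. All of this is proved below as Theorem~\ref{main}.

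The proof in \cite{DD} first writes $U$ as a direct integral of induced representations. It then decomposes these into irreducibles, measurably in the orbit, by the reduction theory of von Neumann algebras. Finally, it assembles an admissible vector from the components, adapting an argument of F\"uhr. The later account in \cite{ADDM} rests on the same steps. The only other approach we know is through F\"uhr's general criterion \cite{Fu02,Fu05}, which requires the Plancherel theory of $G$ \cite{DM,KL}.

Our point is that an admissible vector can be written down directly on $\R^d$. Once existence is settled, the orthogonality relations concern one orbit at a time, so the measurable decomposition drops out of the proof. The paper is organized as follows.
\begin{itemize}
\item Theorem~\ref{calderon} reduces \eqref{RF} to an identity on the fibers of $\Phi$.
\item Lemma~\ref{unity} produces a scalar function $\varphi$ with integral one along the orbits.
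\item Theorems~\ref{uni} and~\ref{nonuni} contain the two constructions. At this stage the existence problem is completely solved.
\item Theorems~\ref{general} and~\ref{main} put the results in the form given in \cite{DD}, by a change of variables and Schur's relations. The former is Theorem~6 of \cite{DD} and allows non-compact stabilizers.
\item Section~\ref{examples} has three examples. The Appendix, which the proofs do not use, gives a short proof that the decomposition can be chosen measurably, since \cite{DD} words its statements with such a choice.
\end{itemize}

Several ingredients are borrowed. Theorem~\ref{calderon} is Theorem~3 of \cite{DD}. Its proof, and the computations in Sections~\ref{integral} and~\ref{compact}, are condensed versions of those given there. When $\Phi$ is the identity, functions like $\varphi$ were constructed by Laugesen, Weaver, Weiss and Wilson \cite{LWWW} and by F\"uhr and Mayer \cite{FM}. These papers and \cite{Fu02} also shrink norms by means of an element outside the kernel of the modular function. Formula \eqref{transport} appears in \cite{Fu10}. Normalizing by the frame operator and adding disjoint frames are standard devices of frame theory \cite{HL}. Our contribution is the way these tools are made to handle arbitrary fibers in Theorems~\ref{uni} and~\ref{nonuni}. No result of \cite{DD} is assumed.

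\section{Notation and assumptions}
Inner products are linear in the first variable. Cardinalities, dimensions and multiplicities take values in $\{0,1,\dots,\infty\}$.

\subsection{The semidirect product}
Let $H$ be a locally compact second countable group with a continuous linear action $y\mapsto h[y]$ on $\R^n$, and put $\alpha(h)=|\det(y\mapsto h[y])|^{-1}$. We form $G=\R^n\rtimes H$ with respect to the contragredient action. Our convention for the left Haar measure of $H$ and its modular function is
\[
\int_H\xi(hk)\,dh=\Delta_H(k)^{-1}\int_H\xi(h)\,dh,\qquad
\int_H\xi(h)\,dh=\int_H\xi(h^{-1})\Delta_H(h)^{-1}\,dh .
\]
The group $G$ has left Haar measure $dg=\alpha(h)^{-1}da\,dh$ and modular function
\[
\Delta(a,h)=\Delta(h)=\Delta_H(h)/\alpha(h).
\]

\subsection{The mock metaplectic representation}
Let $H$ also act continuously on $\R^d$ by smooth maps $x\mapsto h.x$ of constant Jacobian $\beta(h)$, so that $|h.E|=\beta(h)|E|$. Let $\Phi:\R^d\to\R^n$ be a $C^1$ map with $\Phi(h.x)=h[\Phi(x)]$. The mock metaplectic representation is the unitary representation of $G$ on $L^2(\R^d)$ given by
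\begin{equation}\label{mock}
(U_{(a,h)}f)(x)=\beta(h)^{-1/2}e^{-2\pi i\scal{\Phi(x)}{a}}f(h^{-1}.x).
\end{equation}
We abbreviate $U_{(0,h)}$ to $U_h$.

\subsection{Assumptions}
The hypotheses are those of \cite{DD}.

\smallskip\noindent{\sc Assumption 1.} The map $\Phi$ is a submersion on an open $H$-invariant set $X\subset\R^d$ with negligible complement.

\smallskip
Thus $L^2(\R^d)=L^2(X)$, and $Y=\Phi(X)$ is open and invariant. For $y\in Y$ we denote by $X_y=X\cap\Phi^{-1}(y)$ the fiber, by $H[y]$ the orbit and by $H_y$ the stabilizer.

\smallskip\noindent{\sc Assumption 2.} All orbits in $Y$ are locally closed.

\smallskip\noindent{\sc Assumption 3.} The stabilizer $H_y$ is compact for almost every $y\in Y$.

\smallskip
Assumptions 1 and 2 hold throughout. Assumption~3 is not used in Sections~\ref{measures}, \ref{fibers} and~\ref{integral}. A locally compact Hausdorff space on which a $\sigma$-compact locally compact group acts continuously and transitively is homeomorphic to the quotient by a stabilizer \cite[\S2.6]{Fo}. Hence $H[y]\simeq H/H_y$, and in particular
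\begin{equation}\label{proper}
H_y\text{ compact}\ \Longrightarrow\ \{h:h^{-1}[y]\in V\}\text{ is relatively compact}
\end{equation}
for all sufficiently small neighborhoods $V$ of $y$.

\section{Main results}

\subsection{Measures on the fibers}\label{measures}
The following measures are those of the coarea formula.

\begin{lemma}\label{coarea}
There is a unique family $\{\nu_y\}_{y\in Y}$ of Radon measures on $X$ such that $\nu_y$ has support $X_y$, $dx=\int_Y\nu_y\,dy$, and $y\mapsto\int f\,d\nu_y$ is in $C_c(Y)$ for every $f\in C_c(X)$. Moreover,
\begin{equation}\label{cov}
\int_X f(h^{-1}.x)\,d\nu_{h[y]}(x)=\alpha(h)\beta(h)\int_X f\,d\nu_y .
\end{equation}
\end{lemma}

\begin{proof}
The set $X$ is covered by the images of $C^1$ charts $\Psi$, defined on open boxes in $\R^{d-n}\times\R^n$, with $\Phi(\Psi(t,y))=y$. If $f\in C_c(X)$ is supported in one of them, the image of $f\,dx$ under $\Phi$ has the continuous density
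\[
Pf(y)=\int f(\Psi(t,y))\,|\det D\Psi(t,y)|\,dt .
\]
By a partition of unity, this image has a density $Pf\in C_c(Y)$ for every $f\in C_c(X)$. For $f\ge0$ we have $Pf(y)\geq0$, with equality exactly when $f$ vanishes on $X_y$. Since continuous densities are unique, $f\mapsto Pf(y)$ is linear, and $\nu_y$ can and must be the measure that represents it. Both sides of \eqref{cov} are continuous in $y$, and a change of variables shows that both integrate against $\xi\in C_c(Y)$ to $\alpha(h)\beta(h)\int\xi(\Phi(x))f(x)\,dx$. Hence they agree.
\end{proof}

By the monotone class theorem, these formulae extend to non-negative Borel functions, and $\nu_y$-integrals of jointly Borel functions are Borel in $y$ and in any parameters.

Put $\cK_y=L^2(X,\nu_y)$, with inner product $\scal{\cdot}{\cdot}_y$, so that $\dim\cK_y=\card X_y$. By a \emph{section} we mean a Borel function $f$ on $X$ with $\|f\|_y<\infty$ for all $y$. Every element of $L^2(X)$ is represented by a section, and $\|f\|^2=\int_Y\|f\|_y^2\,dy$. If $\xi$ is a function on $Y$, we write $\xi f$ for $(\xi\circ\Phi)f$. By \eqref{cov}, the operators
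\[
T_h=\alpha(h)^{-1/2}U_h
\]
preserve sections and map $\cK_y$ unitarily onto $\cK_{h[y]}$. In particular, they define a unitary representation of $H_y$ on $\cK_y$, which is continuous by dominated convergence on $C_c(X)$.

Fix a countable set $\cD=\{f_1,f_2,\dots\}\subset C_c(X)$ such that every $f\in C_c(X)$ is a uniform limit of elements of $\cD$ supported in a common compact set. Then $\cD$ is dense in each $\cK_y$. Apply the Gram--Schmidt process to $\cD$ in each $\cK_y$, leaving zero vectors in place. The coefficients are Borel in $y$, so we obtain sections $e_1,e_2,\dots$ such that, for every $y$, those which are non-zero in $\cK_y$ form an orthonormal basis of it.

\subsection{Reduction to fibers}\label{fibers}
For a section $\eta$ and $y\in Y$, define
\[
Q^\eta_y(u)=\int_H|\scal{u}{T_h\eta}_y|^2\,dh\in[0,\infty],\qquad u\in\cK_y .
\]

\begin{lemma}\label{rules}
The following facts hold.
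\begin{itemize}
\item[(i)] $Q^\eta_{k[y]}(T_ku)=Q^\eta_y(u)$ for all $k\in H$.
\item[(ii)] $Q_y^{U_k\eta}=\Delta(k)^{-1}Q_y^\eta$ for all $k\in H$.
\item[(iii)] If on each fiber at most one of the sections $\eta_1,\eta_2,\dots$ is non-zero, and $\eta=\sum_i\eta_i$, then $Q_y^\eta=\sum_iQ_y^{\eta_i}$.
\item[(iv)] $\sum_kQ_y^\eta(e_k)=\int_H\|\eta\|^2_{h^{-1}[y]}\,dh$.
\item[(v)] If $Q_y^\eta(u)=\|u\|_y^2$ on a dense subset of $\cK_y$, then this holds on all of $\cK_y$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow by translating $h$ on the left and on the right. In (iii), for each $h$ at most one $T_h\eta_i$ is non-zero on $X_y$. Item (iv) is Parseval's identity. In (v), Fatou's lemma gives $Q^\eta_y(u)\le\|u\|_y^2$ for all $u$, so $Q^\eta_y$ is a bounded quadratic form and hence continuous.
\end{proof}

\begin{theorem}\label{calderon}
A section $\eta\in L^2(X)$ is admissible if and only if, for almost every $y\in Y$,
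\begin{equation}\label{C}
Q^\eta_y(u)=\|u\|_y^2\qquad\text{for all }u\in\cK_y .
\end{equation}
The set of points $y$ where \eqref{C} holds is $H$-invariant.
\end{theorem}

\begin{proof}
For a section $f\in L^2(X)$, the function $y\mapsto\scal{f}{T_h\eta}_y$ is integrable and
\[
\scal{f}{U_{(a,h)}\eta}=\alpha(h)^{1/2}\int_Ye^{2\pi i\scal{y}{a}}\scal{f}{T_h\eta}_y\,dy .
\]
An integrable function and its Fourier transform have the same $L^2$-norm, finite or not. Therefore
\[
\int_G|\scal{f}{U_g\eta}|^2\,dg=\int_YQ_y^\eta(f)\,dy ,
\]
and \eqref{C} is sufficient. Conversely, let $\eta$ be admissible and take $f=\chi_Ef_j$, with $E\subset Y$ an arbitrary Borel set. We get $Q_y^\eta(f_j)=\|f_j\|_y^2$ for almost every $y$ and all $j$, and Lemma~\ref{rules}(v) gives \eqref{C}. The last statement follows from Lemma~\ref{rules}(i).
\end{proof}

\subsection{Existence of admissible vectors}\label{existence}
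In this section Assumption~3 is in force.

\begin{lemma}\label{unity}
There are an invariant conull Borel set $Y_0\subset Y$ and a Borel function $\varphi:Y\to[0,\infty)$, zero outside $Y_0$ and positive at every point with compact stabilizer, such that
\begin{equation}\label{one}
\int_H\varphi(h^{-1}[y])\,dh=1,\qquad y\in Y_0 .
\end{equation}
Furthermore, every Borel function $\xi:Y\to[0,\infty]$ satisfies
\begin{equation}\label{transport}
\int_Y\xi(y)\,dy=\int_Y\varphi(y)\int_H\xi(h^{-1}[y])\,\Delta(h)^{-1}\,dh\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $\{V_j\}_{j\ge1}$ be a base of the topology of $Y$, and let $v_j(y)$ be the Haar measure of $\{h:h^{-1}[y]\in V_j\}$. Each $v_j$ is Borel and invariant. With $1/\infty=0$, put
\[
\psi=\sum_{j\geq1}\frac{2^{-j}\chi_{V_j}}{1+v_j},\qquad \psi^\sharp(y)=\int_H\psi(h^{-1}[y])\,dh .
\]
Then $\psi^\sharp$ is invariant and at most one. If $H_y$ is compact, \eqref{proper} shows that $\psi>0$ on $H[y]$, whence $\psi^\sharp(y)>0$. Take $Y_0=\{\psi^\sharp>0\}$ and $\varphi=\psi/\psi^\sharp$ on $Y_0$. To get \eqref{transport}, insert \eqref{one} in its left hand side and substitute first $y\mapsto h[y]$ and then $h\mapsto h^{-1}$.
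\end{proof}

We start with the unimodular case. Recall that a finite-dimensional unitary representation of a compact group is generated by $r$ vectors if and only if each irreducible $\sigma$ occurs in it at most $r\dim\sigma$ times. Indeed, by the Peter--Weyl theorem, both conditions say that it is a quotient of $r$ copies of the regular representation.

\begin{theorem}\label{uni}
Let $G$ be unimodular. Then $U$ is reproducing if and only if
\begin{itemize}
\item[(i)] $I=\int_Y\varphi(y)\card X_y\,dy$ is finite, and
\item[(ii)] for almost every $y$, each irreducible representation $\sigma$ of $H_y$ occurs in $\cK_y$ at most $\card H[y]\cdot\dim\sigma$ times.
\end{itemize}
\end{theorem}

\begin{proof}
Apply \eqref{transport} to $\xi(y)=\|\eta\|_y^2$ and use Lemma~\ref{rules}(iv). This shows that
\begin{equation}\label{norm}
\|\eta\|^2=I\quad\text{for every section $\eta$ that satisfies \eqref{C} almost everywhere.}
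\end{equation}
Also, (i) implies that almost all fibers are finite.

Let $\eta$ be admissible. Then (i) follows from \eqref{norm}. By \eqref{C}, the vectors $T_h\eta$ span $\cK_y$ for almost every $y$. If $\card H[y]=r<\infty$, write $H=\bigcup_{i=1}^rH_yh_i$. The $r$ vectors $T_{h_i}\eta$ generate $\cK_y$ under $H_y$, which gives (ii). For infinite orbits there is nothing to prove.

Conversely, assume (i) and (ii), and put $g_j=\varphi^{1/2}f_j$. By \eqref{one},
\[
Q_y^{g_j}(u)=\int_H\varphi(h^{-1}[y])\,|\scal{u}{T_hf_j}_y|^2\,dh\le\|u\|_y^2\,\sup_{y'}\|f_j\|_{y'}^2 .
\]
Hence $Q_y^{g_j}(u)=\scal{A_{j,y}u}{u}_y$ for a bounded positive operator $A_{j,y}$, and Lemma~\ref{rules}(i) reads
\begin{equation}\label{equiv}
A_{j,h[y]}\,T_h=T_h\,A_{j,y}.
\end{equation}

We claim that for almost every $y$ some $A_{j,y}$ is invertible. Let $X_y$ be finite and $H_y$ compact, and let (ii) hold at $y$. Then $\cK_y$ is generated under $H_y$ by finitely many vectors $u_1,\dots,u_r$ with $r\le\card H[y]$. Choose $h_1,\dots,h_r$ so that the points $h_i^{-1}[y]$ are distinct. The conditions $T_{h_i}f=u_i$ on $X_y$ prescribe $f$ on $r$ disjoint finite fibers, so some $f\in C_c(X)$ satisfies them. Finitely many of the vectors $T_hf$ then span $\cK_y$, and this remains true when $f$ is replaced by a uniformly close $f_j$. Since $\varphi>0$ on $H[y]$ and $h\mapsto\scal{u}{T_hf_j}_y$ is continuous, $Q_y^{g_j}(u)>0$ for $u\ne0$. The claim follows.

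Let $Y_j$ be the set of $y$ for which $X_y$ is finite and $j$ is the least index with $A_{j,y}$ invertible. Define
\[
\eta=A_{j,y}^{-1/2}g_j\quad\text{on }X_y,\qquad y\in Y_j,
\]
and $\eta=0$ on the remaining fibers. The matrix entries $\scal{A_{j,y}e_k}{e_l}_y$ are Borel in $y$, so the sets $Y_j$ are Borel and $\eta$ is a section. By \eqref{equiv}, each $Y_j$ is invariant and $T_h\eta=A_{j,y}^{-1/2}T_hg_j$ on $X_y$ for $y\in Y_j$. Therefore
\[
Q_y^\eta(u)=Q_y^{g_j}(A_{j,y}^{-1/2}u)=\|u\|_y^2 .
\]
By \eqref{norm} and (i) we have $\eta\in L^2(X)$, and so $\eta$ is admissible.
\end{proof}

In the non-unimodular case the representations of the stabilizers play no part.

\begin{theorem}\label{nonuni}
If $G$ is non-unimodular, then $U$ is reproducing.
\end{theorem}

\begin{proof}
Fix $k\in H$ with $\delta=\Delta(k)<1$. For $y\in Y_0$ put
\[
N(y)=\min\Bigl\{j\in\Z:\ \int_{\{\Delta\ge\delta^j\}}\varphi(h^{-1}[y])\,dh>\tfrac12\Bigr\}.
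\]
The integral increases from $0$ to $1$ as $j$ runs through $\Z$, so $N$ is a well defined Borel function. The substitution $h\mapsto kh$ gives
\begin{equation}\label{level}
N(k[y])=N(y)+1 .
\end{equation}
Partition $Y_0$ into countably many Borel sets $E_l$ on each of which $N$ is constant and $\varphi$ is integrable. Arrange the sections $\chi_{E_l}\varphi^{1/2}e_m$ in a single sequence $\eta_1,\eta_2,\dots$. Each $\eta_i$ is in $L^2(X)$ and is carried by the fibers over one level set $\{N=n_i\}$. Since $T_h$ maps orthonormal bases to orthonormal bases, for $y\in Y_0$
\begin{equation}\label{many}
\sum_iQ_y^{\eta_i}(u)=\int_H\varphi(h^{-1}[y])\sum_m|\scal{u}{T_he_m}_y|^2\,dh=\|u\|_y^2 .
\end{equation}
Choose integers $p_i$ successively, so large that $n_i+p_i$ is strictly increasing and $\delta^{p_i}\|\eta_i\|^2\le2^{-i}$. Set
\[
\eta=\sum_i\delta^{p_i/2}\,U_k^{p_i}\eta_i .
\]
By \eqref{level}, the $i$-th term lives over $\{N=n_i+p_i\}$, and these sets are disjoint. Thus $\|\eta\|^2\le1$, and items (ii) and (iii) of Lemma~\ref{rules} give $Q_y^\eta=\sum_iQ_y^{\eta_i}$. By \eqref{many} and Theorem~\ref{calderon}, $\eta$ is admissible.
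\end{proof}

\subsection{The integral decomposition of $U$}\label{integral}
It remains to express these results in the language of \cite{DD}. The objects in the statements come from two classical facts.

First, since the orbits are locally closed, there are a standard Borel space $Z$, a Borel surjection $\pi:Y\to Z$ whose fibers are the orbits, and a Borel map $o:Z\to Y$ with $\pi\circ o=\id$ \cite[Theorem~2.9]{Ef}. Second, let $\lambda$ be a $\sigma$-finite measure on $Z$ whose null sets are the sets with negligible preimage. Then
\begin{equation}\label{dis}
dy=\int_Z\tau_z\,d\lambda(z)
\end{equation}
for an almost everywhere unique measurable family of measures $\tau_z$ concentrated on $\pi^{-1}(z)$ \cite[Ch.~VI, \S3]{Bo}.

Almost every $\tau_z$ is non-zero and finite on compact subsets of $Y$. It follows that an invariant set $E\subset Y$ is negligible if and only if $\pi(E)$ is. Write $H_z$ and $\cK_z$ for $H_{o(z)}$ and $\cK_{o(z)}$, and $\Lambda_z$ for the representation $s\mapsto T_s$ of $H_z$ on $\cK_z$. On each orbit separately, choose a Borel map $y\mapsto h(y)\in H$ with $h(y)[o(z)]=y$ \cite[Lemma~1.1]{Ma}.

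\begin{lemma}[Weil's formula]\label{weil}
For almost every $z$ there is a left Haar measure $ds$ on $H_z$ such that, for all Borel $\xi\ge0$,
\begin{equation}\label{W}
\int_H\xi(h)\alpha(h)^{-1}\,dh=\int_Y\int_{H_z}\xi(h(y)s)\,ds\,d\tau_z(y).
\end{equation}
The modular function of $H_z$ is the restriction of $\Delta$.
\end{lemma}

\begin{proof}
By uniqueness in \eqref{dis}, almost every $z$ satisfies $\tau_z(h[\,\cdot\,])=\alpha(h)^{-1}\tau_z$ for all $h$ in a countable dense set. Testing on $C_c(Y)$ extends this to all $h\in H$. For any left Haar measure $ds$, the right hand side of \eqref{W} thus defines a non-zero Radon measure on $H$ whose product with $\alpha$ is left invariant. Rescaling $ds$ gives \eqref{W}. For the last statement, translate $\xi$ on the right by an element of $H_z$ and compare the two sides.
\end{proof}

We discard the exceptional $z$. Let $\cH_z$ be the Hilbert space of classes of Borel functions $F:G\to\cK_z$ such that
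\begin{gather*}
F(g\,(a,s))=\alpha(s)^{-1/2}e^{2\pi i\scal{o(z)}{a}}\Lambda_{z,s}^{-1}F(g),\qquad (a,s)\in\R^n\rtimes H_z,\\
\|F\|^2=\int_Y\|F(h(y))\|^2\,\alpha(h(y))\,d\tau_z(y)<\infty .
\end{gather*}
Left translation on $\cH_z$ is the induced representation $W_z$. For a section $f$, define $S_zf$ by restriction to the fiber over the origin:
\[
(S_zf)(g)=(U_g^{-1}f)|_{X_{o(z)}} .
\]

\begin{proposition}\label{S}
The set $S_z\cD$ is total in $\cH_z$, and so defines a direct integral $\cH=\int_Z\cH_z\,d\lambda(z)$. The map $Sf=(S_zf)_z$ is unitary from $L^2(X)$ onto $\cH$ and intertwines $U$ with $W=\int_ZW_z\,d\lambda(z)$.
\end{proposition}

\begin{proof}
The covariance of $S_zf$ and the relation $S_zU_g=W_{z,g}S_z$ are immediate. Since $S_zf(h)=\alpha(h)^{-1/2}T_h^{-1}f$, we have
\begin{equation}\label{iso}
\|S_zf\|^2=\int_Y\|f\|_y^2\,d\tau_z(y).
\end{equation}
Let $F\in\cH_z$ be orthogonal to $S_z\cD$. By \eqref{iso} it is orthogonal to $S_zC_c(X)$, and so to $S_z(\xi f_j)$ for all $\xi\in C_c(Y)$. As $S_z(\xi f_j)(h(y))=\xi(y)S_zf_j(h(y))$, for $\tau_z$-almost every $y$ the vector $F(h(y))$ is orthogonal to all the $S_zf_j(h(y))$. These are dense in $\cK_z$, so $F=0$. By \eqref{dis} and \eqref{iso}, $S$ is an isometry into $\cH$. Its range contains the fields $\chi_E(z)S_zf_j$ for all Borel $E\subset Z$, and these are total in $\cH$.
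\end{proof}

\begin{theorem}\label{general}
Let $F=(F_z)=S\eta$. Then $\eta$ is admissible for $U$, or equivalently $F$ for $W$, if and only if for almost every $z$ and all $u\in\cK_z$
\begin{equation}\label{second}
\|u\|^2=\int_Y\int_{H_z}|\scal{u}{\Lambda_{z,s}F_z(h(y))}|^2\,ds\;\frac{\alpha(h(y))}{\Delta(h(y))}\,d\tau_z(y).
\end{equation}
\end{theorem}

\begin{proof}
We substitute $h\mapsto h^{-1}$, and then use \eqref{W} and the covariance of $F_z$:
\begin{align*}
Q^\eta_{o(z)}(u)&=\int_H|\scal{u}{F_z(h)}|^2\,\frac{dh}{\Delta(h)}\\
&=\int_Y\int_{H_z}|\scal{u}{\Lambda_{z,s}^{-1}F_z(h(y))}|^2\,\frac{ds}{\Delta(s)}\;\frac{\alpha(h(y))}{\Delta(h(y))}\,d\tau_z(y).
\end{align*}
By Lemma~\ref{weil}, the substitution $s\mapsto s^{-1}$ turns this into the right hand side of \eqref{second}. Now apply Theorem~\ref{calderon}.
\end{proof}

\subsection{Compact stabilizers}\label{compact}
Whenever $H_z$ is compact, let $\vol H_z$ be its mass for the measure in \eqref{W}, and choose a decomposition
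\begin{equation}\label{dec}
\cK_z=\bigoplus_\sigma\cK_{z,\sigma}\otimes\C^{m_{z,\sigma}},\qquad\Lambda_z=\bigoplus_\sigma\sigma\otimes\id ,
\end{equation}
where $\sigma$ runs over the inequivalent irreducible representations occurring in $\Lambda_z$. The choice may depend on $z$ in an arbitrary way. Accordingly $\cH_z=\bigoplus_\sigma\cH_{z,\sigma}\otimes\C^{m_{z,\sigma}}$, where $\cH_{z,\sigma}$ is defined like $\cH_z$ with $\sigma$ in place of $\Lambda_z$. The components of $F_z\in\cH_z$ are written $F_{z,\sigma,j}$. Let $d_{z,\sigma}$ be the positive operator on $\cH_{z,\sigma}$ of multiplication by the function $(\dim\sigma/\vol H_z)\,\Delta$.

\begin{theorem}[De Mari and De Vito]\label{main}
Let Assumptions~1, 2 and~3 hold.
\begin{itemize}
\item[(a)] If $G$ is unimodular, then $U$ is reproducing if and only if
\[
\int_Z\frac{\card X_{o(z)}}{\vol H_z}\,d\lambda(z)<\infty
\]
and, for almost every $z$, $m_{z,\sigma}\le\dim\cH_{z,\sigma}$ for all $\sigma$.
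\item[(b)] If $G$ is non-unimodular, then $U$ is reproducing.
\item[(c)] In either case, $\eta\in L^2(X)$ is admissible if and only if, for almost every $z$ and all $\sigma$, the components $F_{z,\sigma,j}$ of $S_z\eta$ lie in the domain of $d_{z,\sigma}^{-1/2}$ and
\begin{equation}\label{orth}
\scal{d_{z,\sigma}^{-1/2}F_{z,\sigma,i}}{d_{z,\sigma}^{-1/2}F_{z,\sigma,j}}=\delta_{ij},\qquad 1\le i,j\le m_{z,\sigma}.
\end{equation}
For unimodular $G$ this means that $F_{z,\sigma,j}=\sqrt{\dim\sigma/\vol H_z}\;\varepsilon_{z,\sigma,j}$ with $\{\varepsilon_{z,\sigma,j}\}_j$ orthonormal in $\cH_{z,\sigma}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take $\xi(h)=\varphi(h[o(z)])$ in \eqref{W}. As $\Delta=1$, the substitution $h\mapsto h^{-1}$ and \eqref{one} give $1=\vol H_z\int\varphi\,d\tau_z$. Since $\card X_y$ is constant on orbits, the integral in (a) equals $I$ by \eqref{dis}. Next, $F\mapsto\alpha(h(\cdot))^{1/2}F(h(\cdot))$ identifies $\cH_{z,\sigma}$ with $L^2(Y,\tau_z;\cK_{z,\sigma})$. By \eqref{W}, $\tau_z$ charges every non-empty open subset of the orbit, so $\dim\cH_{z,\sigma}=\card H[o(z)]\cdot\dim\sigma$. Thus (a) is Theorem~\ref{uni}.

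(b) This is Theorem~\ref{nonuni}.

(c) Fix $z$. By Schur's relations, coefficients of inequivalent representations are orthogonal, and
\[
\int_{H_z}\scal{u}{\sigma_sv}\overline{\scal{u'}{\sigma_sv'}}\,ds=\frac{\vol H_z}{\dim\sigma}\scal{u}{u'}\scal{v'}{v}.
\]
Taking $u$ with a single non-zero component, we see that \eqref{second} forces each $F_{z,\sigma,j}$ into the domain of $d_{z,\sigma}^{-1/2}$. When this domain condition holds and $u$ has finitely many non-zero components $u_{\sigma,i}$, the right hand side of \eqref{second} is
\[
Q^\eta_{o(z)}(u)=\sum_\sigma\sum_{i,j}\scal{u_{\sigma,i}}{u_{\sigma,j}}\,\scal{d_{z,\sigma}^{-1/2}F_{z,\sigma,j}}{d_{z,\sigma}^{-1/2}F_{z,\sigma,i}} .
\]
This equals $\|u\|^2$ for all such $u$ exactly when \eqref{orth} holds. These $u$ are dense, so Lemma~\ref{rules}(v) and Theorem~\ref{general} complete the proof.
\end{proof}

\begin{remark}
Theorems~8 and~9 of \cite{DD} are the case of Theorem~\ref{main} in which \eqref{dec} is chosen measurably, as in the Appendix. Items (i) and (iii) of their Theorem~9 then just say that $S\eta\in\cH$. In the unimodular reproducing case the multiplicities are finite, and the Gram--Schmidt process completes the measurable fields $\varepsilon_{z,\sigma,j}$ to the measurable fields of bases that appear in their Theorem~8.
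\end{remark}

\begin{remark}
Assumption~1 is a hypothesis of the theorems just proved. Its necessity is a separate matter, treated in Theorem~1 of \cite{DD} by the following argument. Let $\eta$ be admissible, let $E\subset\R^n$ be negligible and let $f\in L^2(\R^d)$ vanish outside $\Phi^{-1}(E)$. Then $a\mapsto\scal{f}{U_{(a,h)}\eta}$ is the Fourier transform of a singular measure, so it vanishes whenever it is square integrable. By \eqref{RF}, $f=0$, and hence $\Phi^{-1}(E)$ is negligible. Taking for $E$ the set of critical values gives Assumption~1, with $X$ the set of regular points, provided that Sard's theorem applies. For $d>n$ that theorem requires $\Phi$ to be of class $C^{d-n+1}$, and we make no claim of necessity for less regular maps.
\end{remark}

\section{Examples}\label{examples}

\subsection{Infinite fibers}
In Example~4 of \cite{DD}, the group $H=\R_+\times\mathbb T$, with $dh=dt\,d\theta/2\pi t$, acts on $\R^2$ by dilations and rotations, and $\Phi(x)=|x|^2$. Here $T_hf(x)=f(h^{-1}.x)$ and $\nu_1=d\theta/2$. If $\eta=\sum_{m\in\Z}c_m(r)e^{im\theta}$ in polar coordinates, condition \eqref{C} reads $\int_0^\infty|c_m(r)|^2\,dr/r=1/\pi$ for all $m$. The recipe of Theorem~\ref{nonuni} gives each frequency its own small annulus. For any injective $p:\Z\to\mathbb N$, the function
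\[
\eta=\pi^{-1/2}\sum_{m\in\Z}\chi_{[e^{-p(m)-1},\,e^{-p(m)})}(r)\,e^{im\theta}
\]
is bounded and compactly supported, and it is admissible.

\subsection{The multiplicity condition}
A finite orbit with compact stabilizer forces $H$ to be compact, so (ii) of Theorem~\ref{uni} is automatic for non-compact $H$. It cannot be dropped in general. If $H$ is trivial and $\Phi(x)=e^{-x^2}$ on $\R$, then $Y=(0,1)$, $\varphi=1$ and $I=2$. Every fiber has two points, so (ii) fails and $U$ is not reproducing.

\subsection{Homogeneous maps}
Let $X$ be a cone and $\Phi$ homogeneous of positive degree, as happens for the triangular subgroups of $Sp(d,\R)$. Let Assumption~3 hold and let $G$ be unimodular. For $c>0$ we have $\card X_{cy}=\card X_y$, and \eqref{transport} applied to $\xi(y)=\varphi(cy)\card X_y$ gives $c^{-n}I=I$. Since $I>0$, we get $I=\infty$ and $U$ is not reproducing. Compare the scaling arguments in \cite{FM}, \cite{LWWW} and \cite[Proposition~5]{DD}.

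\appendix
\section{Measurable decompositions}
The next statement corresponds to Theorem~7 of \cite{DD}. We derive it from the Jankov--von Neumann selection theorem \cite[18.1 and 21.10]{Ke}: if $Z_0$ and $\Omega$ are standard Borel spaces, a Borel subset of $Z_0\times\Omega$ that projects onto $Z_0$ contains the graph of a universally measurable map.

\begin{proposition}
Under Assumption~3, the decomposition \eqref{dec} can be chosen $\lambda$-measurably, in the form $\cK_z=\bigoplus_{p\in\cN}\cK_z^p\otimes\C^{m_p}$. Here the countable set $\cN$ and the multiplicities $m_p$ do not depend on $z$, and some $\cK_z^p$ may be zero. The corresponding decomposition of $\cH_z$ is measurable too.
\end{proposition}

\begin{proof}
Let $Z_0$ be a conull Borel set on which $H_z$ is compact, and let $\kappa_z$ be the Haar probability of $H_z$. The open sets $B_r=\{h:|h^{-1}[o(z)]-o(z)|<r\}$ are left $H_z$-invariant. By \eqref{proper}, their closures are compact for small $r$ and decrease to $H_z$. Every weak limit point, as $r\to0$, of the normalized restrictions of $dh$ to $B_r$ is therefore an invariant probability on $H_z$. So these restrictions converge to $\kappa_z$, and $z\mapsto\kappa_z$ is Borel.

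Let $(d_p,m_p)_{p\in\cN}$ be a sequence in which each pair with $1\le d_p<\infty$ and $1\le m_p\le\infty$ occurs infinitely often. Use the sections $e_k$ to regard each $\cK_z$ as a subspace of $\ell^2$. Then $\scal{\Lambda_{z,s}u}{v}$ is Borel in $(z,s,u,v)$. Consider the families of vectors $v_{p,j,l}\in\cK_z$, with $j\le m_p$ and $l\le d_p$, such that:
\begin{itemize}
\item[(1)] for each $p$ they are all zero or all non-zero, and the non-zero ones form an orthonormal basis of $\cK_z$;
\item[(2)] $\scal{\Lambda_{z,s}v_{p,j,l}}{v_{p',j',l'}}=\delta_{pp'}\delta_{jj'}\scal{\Lambda_{z,s}v_{p,1,l}}{v_{p,1,l'}}$ in $L^2(\kappa_z)$, and hence for all $s\in H_z$;
\item[(3)] the characters $s\mapsto\sum_l\scal{\Lambda_{z,s}v_{p,1,l}}{v_{p,1,l}}$ of the non-zero blocks are orthonormal in $L^2(\kappa_z)$.
\end{itemize}
These are countably many Borel conditions on $(z,v)$. They say precisely that $v$ is a basis adapted to a decomposition \eqref{dec}, with $\cK_z^p=\operatorname{span}_l v_{p,1,l}$. By complete reducibility they can be met for every $z\in Z_0$, and the selection theorem gives a measurable choice.

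Finally, let $R_z$ be a measurable field of bounded operators commuting with $\Lambda_z$, such as the projection onto a block or the partial isometry between two equivalent blocks. Letting $R_z$ act pointwise on $\cH_z$, we get from \eqref{W}
\[
\scal{R_zS_zf_i}{S_zf_j}=\frac1{\vol H_z}\int_H\scal{R_zU_h^{-1}f_i}{U_h^{-1}f_j}_{o(z)}\,dh .
\]
The integral is measurable in $z$. So is $\vol H_z$, as one sees by taking $\xi(h)=w(h[o(z)])$ in \eqref{W}, with $w>0$ Borel and integrable on $Y$.
\end{proof}

\end{document}
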